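# The Complexity of Cumulative Prospect Theory in Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cumulative prospect theory (CPT) evaluates a random payoff by distorting its tail probabilities. Brihaye, Chatterjee, Mohr and Weininger showed that approximating the optimal CPT-value of a Markov decision process (MDP) is in EXPTIME. They also showed that it is fixed-parameter tractable in three parameters jointly: the number $k$ of outcomes, the largest absolute utility $u^*$, and the precision $\varepsilon$.

We improve both results and prove matching lower bounds. First, the problem is in NP and is fixed-parameter tractable in the ratio $u^*/\varepsilon$ alone. For the usual weighting functions, it is solvable in time $2^{O(\sqrt{u^*/\varepsilon})}$ times a polynomial, for any number of outcomes. Second, this exponent is optimal unless FPT = W[1]. Third, smooth weighting functions obey a dichotomy. If gains are weighted concavely and losses convexly, the problem is in PTIME. Otherwise it is NP-complete, already for acyclic MDPs with three outcomes.

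## I. Introduction

*Planning under probability weighting.* Under expected utility, the branches of a plan can be optimized separately. Under CPT [2] they cannot, because the weight of an outcome depends on the total probability of the outcomes ranked beyond it.

**Example I.1 (Motivating example).** A fair coin sends you to one of two counters, each offering the same two tickets. Ticket A pays 1€ surely. Ticket B pays 0€, 1€ or 2€ with probabilities $0.2$, $0.2$ and $0.6$. With linear utility and the weighting function $x^2$, a payoff $X$ is worth $\mathbb P[X>0]^2+\mathbb P[X>1]^2$.

Taking A at both counters is worth $1$. Taking B at both is worth $0.8^2+0.6^2=1$. Taking different tickets is worth only $0.9^2+0.3^2=0.9$. So CPT tests whether two decisions agree, although no run contains both. △

*State of the art.* Brihaye et al. [1, Sec. IV-B] approximate the CPT-value of an MDP $\mathcal M$ with a weighted reachability objective in time
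$$O\Big(\big(k^{4.5}(u^*)^2/\varepsilon\big)^k\cdot\max\{2^kk,\ \mathrm{poly}(|\mathcal M|,1/\varepsilon)\}\Big).$$
This is exponential in $k$ even for bounded utilities and constant precision. Their analysis needs Lipschitz weighting functions, and they prove no computational lower bound.

*Our contribution.* Put $R=2+u^*/\varepsilon$. Our main result is Thm. IV.9. For the standard functions of Tversky and Kahneman, it gives the following.

| | Brihaye et al. [1] | Our upper bound | Our lower bound |
|---|---|---|---|
| Complexity class | EXPTIME | NP | NP-hard for $k=3$ |
| Parameters for tractability | $k$, $u^*$, $\varepsilon$ | $R$ | $k$ and $u^*$ do not suffice, unless P = NP |
| Time for arbitrary $k$ | exponential in $k$ | $2^{O(\sqrt R)}\cdot\mathrm{poly}$ | no $2^{o(\sqrt R)}\cdot\mathrm{poly}$, unless FPT = W[1] |
| Time for small $k$ | as displayed above | $O(R)^{k/2+O(1)}\cdot\mathrm{poly}$ | no exponent $o(k)$, unless ETH fails |

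Membership in NP and fixed-parameter tractability in $R$ need no smoothness. They hold in particular for all Lipschitz weighting functions.

*Technical contributions.* We cover all outcome distributions by $2^{O(\sqrt R)}$ boxes, on each of which CPT is affine up to error $\varepsilon$ (Sec. III). One linear program per box then suffices (Sec. IV-A). For three outcomes, we build small MDPs that touch a parabola in exponentially many prescribed points. Choices form unions of these sets of points, and coin flips form intersections (Sec. IV-B). For the runtime lower bounds, we combine the agreement test of Ex. I.1 with codes (Sec. IV-C).

### Related Work

*Rank-dependent criteria in sequential decisions.* The closest work is [1], whose model and reduction to stopping MDPs we use. Jeantet and Spanjaard [4] proved that optimizing rank-dependent utility in decision trees is NP-hard, so the intractability of such criteria is not new in itself. Our hardness result allows randomized strategies, applies to every fixed smooth weighting outside the tractable case, and needs only three outcomes.

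Mirzanejad et al. [5] give an anytime method for finite-horizon distortion objectives, with certificates relative to a surrogate model. Frisch et al. [6] compare CPT with other risk measures for MDPs axiomatically. We know of no earlier improvement of the bounds in [1].

*Non-convex optimization.* Piecewise linear approximation of weighting functions is an established tool, see e.g. [7]. Vavasis [8] uses grids of mesh about $\sqrt\varepsilon$ in each non-convex direction, which is the idea behind our bound for small $k$. Quadratic problems of low rank over general polytopes are NP-hard [10], [11], and norm maximization is W[1]-hard in the dimension [12]. These results guide our reductions, but here the polytope must come from an MDP and the weighting function is fixed.

*Ideas from other settings.* The adaptive dyadic subdivision in Sec. III-C follows Birman and Solomjak [9]. The doubling gadget in Sec. IV-B is inspired by Yarotsky's approximation of the square function [13]. Encoding assignments by residues modulo primes goes back to Stockmeyer and Meyer [14].

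## II. Preliminaries

*Conventions.* "Increasing" and "decreasing" are meant weakly, and logarithms are binary. Input numbers, including $\varepsilon$, are rationals written in binary. We write $\mathsf{size}$ for the input length and $\mathrm{poly}$ for $\mathsf{size}^{O(1)}$.

### A. Cumulative Prospect Theory

We fix an increasing utility function $u:\mathbb R\to\mathbb R$ with $u(0)=0$. We also fix increasing weighting functions $w^+,w^-:[0,1]\to[0,1]$ with $w^\pm(0)=0$ and $w^\pm(1)=1$. Throughout, the three functions are *effective*:

- **(E1)** They can be evaluated at a rational $x$ with error $2^{-n}$ in time polynomial in $n$ and the length of $x$.
- **(E2)** For some polynomial $\pi$, arguments in $[-1,1]$ at distance at most $2^{-\pi(n)}$ have values at distance at most $2^{-n}$.

Bisection therefore finds, in polynomial time, a rational argument whose value is within $2^{-n}$ of a prescribed intermediate value. Our upper bounds use (E2) only for $w^\pm$. They remain valid if evaluation is provided by an oracle, as in [1].

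A random variable $X$ with finitely many values has the worth
$$\begin{aligned}\mathsf{cpt}(X)={}&\sum_{o>0}u(o)\big(w^+(\mathbb P[X\ge o])-w^+(\mathbb P[X>o])\big)\\&+\sum_{o<0}u(o)\big(w^-(\mathbb P[X\le o])-w^-(\mathbb P[X<o])\big).\end{aligned}\tag{1}$$

Some results need one of two further properties.

- The functions are *tame* if $w^\pm$ are $C^2$ on $(0,1)$ and, for a constant $C_0$,
$$|(w^\pm)''(x)|\le \frac{C_0}{\mu^2\log^4(1/\mu)},\qquad\text{where }\mu=\min(x,1-x).$$
- They are *smooth* if $w^\pm$ are $C^3$ on $(0,1)$ and $u$ is strictly increasing.

The functions of Tversky and Kahneman [2] and of Prelec [3] are effective, tame and smooth (Lem. V.1).

**Remark 1 (Lipschitz continuity).** In [1, App. C-C], Lipschitz continuity of $w^\pm$ is inferred from monotonicity and boundedness. It has to be assumed instead. It fails for the functions of [2], which behave like $x^\gamma$ with $\gamma<1$ near $0$. We do not assume it.

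### B. Markov Decision Processes

An MDP $\mathcal M$ has finitely many states and an initial state $s_0$. Each state has finitely many actions, and each action has a rational distribution over successor states. Strategies may use history and randomization. We call an MDP *acyclic* if its only cycles are the loops on absorbing states.

A *weighted reachability objective* $\Phi$ assigns rational rewards to absorbing target states. A path receives the reward of the target it reaches, or $0$ if it reaches none. The *outcomes* $o_1<\dots<o_k$ are these rewards together with $0$. We ignore the trivial case $k=1$, and put $u^*=\max_i|u(o_i)|$ and $R=2+u^*/\varepsilon$.

### C. CPT-value and Problem Statement

The *CPT-value* $V$ is the supremum of $\mathsf{cpt}(\Phi)$ over all strategies.

> **CPT-value approximation problem [1].** The input is $\mathcal M$, $\Phi$, $\varepsilon>0$ and a threshold $v$. Accept if $V>v+\varepsilon$, and reject if $V<v-\varepsilon$.

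This is a promise problem. Algorithms, including nondeterministic ones, may behave arbitrarily on the remaining inputs. Our reductions never produce such inputs.

### D. Known Results Required for the Solution

**(F1) Linear description of MDPs.** Collapsing end components yields, in polynomial time, a *stopping* MDP with the same CPT-value [1, Sec. III-B]. In it, a target or a sink of outcome $0$ is reached almost surely from every state under every strategy.

In a stopping MDP, let $x_{s,a}$ be the expected number of uses of action $a$ in a state $s$ other than the targets and the sink. The achievable vectors $x$ form the bounded polytope
$$x\ge0,\qquad \sum_a x_{s,a}=[s=s_0]+\sum_{s',a}x_{s',a}\,\delta(s',a)(s)\quad\text{for all such } s,$$
where $\delta$ is the transition function. A point $x$ is achieved by the memoryless strategy that plays $a$ in $s$ with probability proportional to $x_{s,a}$. See [15, Sec. 3] and [16].

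**(F2) Convex optimization** [17, Sec. 4.3]. Let $K$ be a compact convex set given with concentric inner and outer balls and a weak membership oracle. For a rational vector $c$ and a rational $\eta>0$, one can find in oracle-polynomial time a point $y$ within distance $\eta$ of $K$ such that $c\cdot x\le c\cdot y+\eta$ whenever the $\eta$-ball around $x$ lies in $K$.

**(F3) Multicoloured Clique** [18, Chaps. 13–14]. The input is a graph whose $n$ vertices are partitioned into $\ell$ classes. The question is whether some clique meets every class. This problem is NP-hard and W[1]-hard in $\ell$. Under the exponential time hypothesis (ETH), it has no algorithm with runtime $g(\ell)n^{o(\ell)}$ for computable $g$.

As usual in this context, $o(x)$ means at most $x/\iota(x)$ for a computable, increasing and unbounded function $\iota$.

## III. Mathematical Characterization

### A. The CPT-value in Terms of Tail Vectors

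The *tail vector* of a strategy is $\vec q=(q_1,\dots,q_{k-1})$ with $q_i=\mathbb P[\Phi>o_i]$. It is decreasing. Conversely, every decreasing vector in $[0,1]^{k-1}$ is the tail vector of a distribution on the outcomes. Define
$$f^+(x)=w^+(x),\qquad f^-(x)=-w^-(1-x),\qquad \Delta_i=u(o_{i+1})-u(o_i).$$
Let $f_i=f^+$ if $o_i\ge0$, and $f_i=f^-$ otherwise. Each $f_i$ is increasing and satisfies $|f_i|\le1$. Moreover, $\Delta_i\ge0$ and $\sum_i\Delta_i\le2u^*$.

**Lemma III.1 (Separable form).** *A strategy with tail vector $\vec q$ is worth*
$$\Psi(\vec q)=\sum_{i=1}^{k-1}\Delta_if_i(q_i).$$
*Moreover, $V=\max_{\vec q\in Q}\Psi(\vec q)$, where $Q\subseteq[0,1]^{k-1}$ consists of decreasing vectors and is an affine image of a rational polytope. The polytope and the map are computable in polynomial time.*

*Proof.* Apply summation by parts to both sums in (1), using $u(0)=w^\pm(0)=0$. The first becomes $\sum_{o_i\ge0}\Delta_iw^+(q_i)$, and the second becomes $-\sum_{o_i<0}\Delta_iw^-(1-q_i)$.

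Let $Q$ be the set of tail vectors of the stopping MDP from (F1). Absorption probabilities are affine in $x$, which gives the description of $Q$. The maximum exists by compactness. ∎

### B. Grids for the Weighting Functions

Let $\mathrm{ch}[f;a,b]$ denote the affine function that agrees with $f$ at $a$ and $b$.

**Definition III.2.** *Grids of order $\alpha$* consist of a constant $C$ and, for every power of two $N\ge2$, rationals $0=b_0<\dots<b_N=1$ computable in time $N^{O(1)}$, such that
$$|f(x)-\mathrm{ch}[f;b_l,b_r](x)|\le C\Big(\frac{r-l}{N}\Big)^{\alpha}$$
for $f\in\{f^+,f^-\}$, all $l<r$, and all $x\in[b_l,b_r]$.

**Lemma III.3 (Existence of grids).** *Grids of order 1 always exist. For tame functions, grids of order 2 exist.*

*Proof.* **Order 1.** The function $h=(f^++f^-+1)/2$ increases from $0$ to $1$. For $0<j<N$, find $b_j$ with $|h(b_j)-j/N|\le1/(3N)$ by bisection. These points are strictly increasing. On $[b_l,b_r]$, both $f$ and its chord take values in $[f(b_l),f(b_r)]$. That interval has length at most $2(h(b_r)-h(b_l))\le4(r-l)/N$.

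**Order 2.** For $j\ge2$ and $x\in(2^{-j},2^{1-j}]$, put
$$g(x)=g(1-x)=\frac{2^j}{j(j+1)}.$$
Then $g$ decreases on $(0,\frac12]$ and increases on $[\frac12,1)$. On the $j$-th interval,
$$\frac1{x\log^2(1/x)}\le\frac{2^j}{(j-1)^2}\le6g(x).$$
Hence $|f''|\le36C_0g^2$ on $(0,1)$.

Now let $h(x)=\int_0^xg$. It satisfies $h(2^{1-j})=1/j$ and $h(1-x)=1-h(x)$, and it is affine on each of the intervals above. So the points $b_i=h^{-1}(i/N)$ are rationals with $O(N)$ bits, computable in time $N^{O(1)}$.

For $0<a<b<1$ and $x\in[a,b]$, the error formula for linear interpolation reads
$$\mathrm{ch}[f;a,b](x)-f(x)=\int_a^b\frac{(\min(x,y)-a)(b-\max(x,y))}{b-a}\,f''(y)\,dy.$$
The fraction lies between $0$ and $\min(y-a,b-y)$. If $y\le\frac12$, then $(y-a)g(y)\le\int_a^yg$. If $y\ge\frac12$, then $(b-y)g(y)\le\int_y^bg$. In both cases, $\min(y-a,b-y)\,g(y)\le h(b)-h(a)$. The absolute error is therefore at most
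$$36C_0\,(h(b)-h(a))\int_a^bg=36C_0\,(h(b)-h(a))^2.$$
By continuity, this also holds for $a=0$ or $b=1$. Take $a=b_l$ and $b=b_r$. ∎

### C. Covering All Prospects by Few Boxes

Fix a grid of order $\alpha\in\{1,2\}$ and size $N$. Fix positive rationals $\theta_1,\dots,\theta_{k-1}$ with sum $1$, which will be the normalized utility gaps. Cut $[0,1)$ into consecutive half-open intervals $T_i$ of length $\theta_i$.

**Definition III.4.** A *sketch* $S$ is a finite partition of $[0,1)$ into half-open intervals $I$, each labelled by integers $0\le l_I<r_I\le N$, such that
$$\sum_I|I|\,(r_I-l_I)^2\le4.\tag{2}$$
It *covers* $\vec q$ if $b_{l_I}\le q_i\le b_{r_I}$ whenever $I\cap T_i\ne\emptyset$. Its *linearization* is the affine function
$$\Lambda_S(\vec q)=\sum_{I}\sum_i|I\cap T_i|\cdot\mathrm{ch}[f_i;b_{l_I},b_{r_I}](q_i).$$

**Lemma III.5 (Accuracy).** *If $S$ covers $\vec q$, then $|\Lambda_S(\vec q)-\sum_i\theta_if_i(q_i)|\le4C/N^\alpha$.*

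*Proof.* By Def. III.2, the error is at most $CN^{-\alpha}\sum_I|I|(r_I-l_I)^\alpha$. Use $r_I-l_I\ge1$ and (2). ∎

**Theorem III.6 (Small covers).** *There is a list of at most $\min\{2^{9N},N^{k-1}\}$ sketches that together cover every decreasing vector in $[0,1]^{k-1}$. It can be generated in time equal to this bound times a polynomial in $N$ and the encoding length of $\vec\theta$.*

*Proof.* For the bound $N^{k-1}$, take the partition into the $T_i$ with all labellings that satisfy $r_I=l_I+1$.

For the other bound, fix a decreasing $\vec q$. Put $q(t)=q_i$ for $t\in T_i$, and $q(1)=q_{k-1}$. Let $\mathrm{lev}(t)$ be the largest $j\le N-1$ with $b_j\le q(t)$. The *drop* of $I=[s,t)$ is the integer $d(I)=\mathrm{lev}(s)-\mathrm{lev}(t)\ge0$. Since $\mathrm{lev}$ is decreasing, the drops of disjoint intervals sum to less than $N$.

**Construction.** Start with $N$ intervals of length $1/N$. Halve any interval with $|I|\,d(I)>1/N$, and repeat. A halved interval of length $2^{-e}/N$ has drop greater than $2^e$, so there are fewer than $N/2^e$ such intervals. Summing over $e\ge0$, the process ends after at most $2N$ halvings, with at most $3N$ intervals.

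Label each final interval $I=[s,t)$ by $l_I=\mathrm{lev}(t)$ and $r_I=\mathrm{lev}(s)+1$. By monotonicity, this labelled partition covers $\vec q$.

**Condition (2).** Every integer $d\ge0$ satisfies $(d+1)^2\le1+3d^2$. Hence
$$\sum_I|I|(d(I)+1)^2\le1+3\sum_I\big(|I|\,d(I)\big)\,d(I)\le1+\frac3N\sum_Id(I)\le4.$$

**Counting.** The halvings form a binary forest with $N$ roots and at most $5N$ nodes. Recording in preorder which nodes are leaves describes it by $5N$ bits. The labels are determined by the levels at the endpoints. These form a decreasing sequence of at most $3N+1$ numbers in $\{0,\dots,N-1\}$, which can be described by $4N$ bits. We decode all strings of $9N$ bits and keep those that describe sketches. ∎

*Key contribution.* For tame functions, $2^{O(N)}$ boxes achieve error $O(N^{-2})$ in every dimension.

## IV. Algorithm and Computational Complexity

### A. Algorithm and Upper Bounds

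**Algorithm 1: CPT-value by sketches.** The input is $\mathcal M,\Phi,\varepsilon$. Grids of order $\alpha$ with constant $C$ are fixed.

1. Compute the description of $Q$ from Lem. III.1.
2. Compute positive rationals $\tilde\Delta_i$ with $\sum_i|\tilde\Delta_i-\Delta_i|\le\varepsilon/4$. Put $U=\sum_i\tilde\Delta_i$ and $\theta_i=\tilde\Delta_i/U$.
3. Let $N\ge2$ be the least power of two with $4CU/N^\alpha\le\varepsilon/4$.
4. Approximate all $f^\pm(b_j)$ within $\varepsilon/(4U)$. Let $\tilde\Lambda_S$ be the linearization formed with these values.
5. For each sketch $S$ from Thm. III.6, maximize $U\tilde\Lambda_S(\vec q)$ over the vectors $\vec q\in Q$ covered by $S$.
6. Return the largest optimum among the feasible programs.

**Lemma IV.1 (Correctness and runtime).** *Algorithm 1 returns $V$ with error at most $3\varepsilon/4$. Its runtime is*
$$\min\{2^{O(R^{1/\alpha})},\ O(R)^{k/\alpha+O(1)}\}\cdot\mathrm{poly}.$$

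*Proof.* Suppose that $S$ covers $\vec q$. Three errors separate $\Psi(\vec q)$ from $U\tilde\Lambda_S(\vec q)$, and each is at most $\varepsilon/4$:

- the error from replacing $\Delta_i$ by $\tilde\Delta_i$, because $|f_i|\le1$;
- the error from linearization, by Lem. III.5 and Step 3;
- the error from Step 4, because each chord value is a convex combination of two grid values.

Thus no program has optimum above $V+3\varepsilon/4$. Some listed sketch covers a maximizer of $\Psi$ on $Q$, and its program has optimum at least $V-3\varepsilon/4$.

Each problem in Step 5 is a linear program of size polynomial in $\mathsf{size}$ and $N$. Since $U/\varepsilon\le2R$, we have $N=O(R^{1/\alpha})$. Thm. III.6 now gives the runtime. ∎

Comparing the result with $v$ solves the approximation problem. By (F1), the best program also yields a $\frac32\varepsilon$-optimal memoryless strategy in the stopping MDP.

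**Lemma IV.2 (Short certificates).** *The problem is in NP. For $k=2$, it is in PTIME.*

*Proof.* Guess a vector $\vec q\,'\in[0,1]^{k-1}$ with polynomially many bits. Check by linear programming that some $\vec q\in Q$ satisfies $\vec q\ge\vec q\,'$. Compute $\Psi(\vec q\,')$ within $\varepsilon/2$, and accept if the result is at least $v$.

As $\Psi$ is increasing, acceptance implies $V\ge v-\varepsilon/2$. Conversely, let $V>v+\varepsilon$. By (E1), $\log R$ is polynomially bounded. So by (E2), rounding a maximizer down to polynomially many bits loses at most $\varepsilon/2$, and the rounded vector is accepted.

For $k=2$, it suffices to maximize the single coordinate over $Q$ and evaluate $\Psi$ there. ∎

**Lemma IV.3 (Concave case).** *If $w^+$ is concave and $w^-$ is convex, the problem is in PTIME.*

In this case $\Psi$ is concave, so (F2) applies. The proof is in App. A.

### B. Hardness with Three Outcomes

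*Setting for the lower bounds.* In Secs. IV-B and IV-C, the functions are smooth and the hypothesis of Lem. IV.3 fails. Then some $f\in\{f^+,f^-\}$ is not concave, so $f''>0$ at some point of $(0,1)$. At that point also $f'>0$, since otherwise $f'$ would be negative just to its left. We can therefore fix a non-degenerate rational interval $J=[a,b]\subset(0,1)$ and positive rationals $L_1,L_2,\kappa$ with
$$L_1\le f'\le L_2\quad\text{and}\quad f''\ge\kappa\qquad\text{on }J.\tag{3}$$

If $f=f^+$, we use only non-negative outcomes. If $f=f^-$, we use only non-positive ones. In both cases, $\Psi(\vec q)=\sum_i\Delta_if(q_i)$ with all $\Delta_i>0$. Hidden constants depend only on the fixed functions.

Each reduction will produce an MDP, a rational $\Gamma>0$, and a real $v^*$ that can be approximated in polynomial time, such that
$$\text{yes-instance}\Rightarrow V\ge v^*-\tfrac18\Gamma,\qquad\text{no-instance}\Rightarrow V\le v^*-\tfrac78\Gamma.\tag{4}$$
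The reduction is then completed by taking $\varepsilon=\Gamma/4$ and a rational $v$ within $\Gamma/16$ of $v^*-\Gamma/2$.

*Overview.* We first prove hardness for one quadratic objective and then transfer it to $\Psi$.

A *reward MDP* is an acyclic MDP with a single absorbing state $\bot$, in which every action carries a reward in $\mathbb Q^2$. Rewards are $(0,0)$ unless specified, in particular on the loop at $\bot$. Write $(x^\sigma,y^\sigma)$ for the expected total reward of a strategy $\sigma$. For a starting state $s$ and $\lambda\in\mathbb R$, let
$$D_s(\lambda)=\min_\sigma\,(\lambda^2-2\lambda x^\sigma+y^\sigma).$$
For fixed $\lambda$, this is an ordinary expected-cost problem. Thus $D_\bot(\lambda)=\lambda^2$, and at all other states
$$D_s(\lambda)=\min_{e}\Big(-2\lambda x_e+y_e+\sum_{s'}\delta(s,e)(s')\,D_{s'}(\lambda)\Big),\tag{5}$$
where $e$ ranges over the actions of $s$ and $(x_e,y_e)$ is the reward of $e$.

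**Lemma IV.4 (Arithmetic progressions).** *Let $Z=\{c,c+p,\dots,c+2^Lp\}$ for integers $c,L\ge0$ and $p\ge1$. In time polynomial in $L$ and the lengths of $c$ and $p$, one can construct a reward MDP with a state $s$ such that $D_s(\lambda)=\mathrm{dist}(\lambda,Z)^2$ for all $\lambda\in\mathbb R$.*

*Proof.* Let $d_j=2^{L-j}p$. Among the points $c+id_j$ with $0\le i\le2^j$, let $X_j$ contain those with even $i$ and $Y_j$ those with odd $i$. Then $X_{j+1}=X_j\cup Y_j$, and $Y_{j+1}$ consists of the midpoints between consecutive points of $X_j\cup Y_j$. Also $X_{L+1}=Z$.

We construct states $\xi_j,\zeta_j$ with $D_{\xi_j}=\mathrm{dist}(\cdot,X_j)^2$ and $D_{\zeta_j}=\mathrm{dist}(\cdot,Y_j)^2$.

- The state $\xi_0$ moves to $\bot$ with reward $(c,c^2)$. The state $\zeta_0$ moves to $\bot$ with reward $(c+d_0,(c+d_0)^2)$.
- The state $\xi_{j+1}$ has two actions, leading to $\xi_j$ and to $\zeta_j$.
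- The state $\zeta_{j+1}$ has one action, with reward $(0,-d_j^2/4)$. It leads to $\xi_j$ and $\zeta_j$ with probability $\frac12$ each.

The claims for $\xi_0$, $\zeta_0$ and $\xi_{j+1}$ follow directly from (5).

For $\zeta_{j+1}$, let $[t,t+d_j]$ be an interval between consecutive points of $X_j\cup Y_j$ that contains $\lambda$. If there is none, take the one nearest to $\lambda$. One endpoint is a nearest point of $X_j$ to $\lambda$, the other is a nearest point of $Y_j$, and the midpoint is a nearest point of $Y_{j+1}$. By (5) and induction,
$$D_{\zeta_{j+1}}(\lambda)=\frac{(\lambda-t)^2+(\lambda-t-d_j)^2}{2}-\frac{d_j^2}{4}=\Big(\lambda-t-\frac{d_j}2\Big)^2.$$
This is the claim for $\zeta_{j+1}$. Take $s=\xi_{L+1}$. ∎

**Lemma IV.5 (Encoding satisfiability).** *From a 3-CNF formula with $m$ clauses, one can construct in polynomial time a reward MDP with the following properties. If the formula is satisfiable, some strategy has $y^\sigma-(x^\sigma)^2\le0$. Otherwise, all strategies have $y^\sigma-(x^\sigma)^2\ge1/(4m)$.*

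*Proof.* Let the variables be $z_1,\dots,z_n$, and let $p_1,\dots,p_n$ be the first $n$ primes. Put $L=\lceil\log\prod_ip_i\rceil$, which is polynomial in $n$. Associate the progression $1+p_i\{0,\dots,2^L\}$ with the literal $z_i$, and $p_i\{0,\dots,2^L\}$ with the literal $\neg z_i$. For a clause $E$, let $Z_E$ be the union of the progressions of its literals.

The initial state moves to a uniformly random clause. There, the strategy chooses a literal and enters its gadget from Lem. IV.4. By (5),
$$D_{s_0}(\lambda)=\frac1m\sum_E\mathrm{dist}(\lambda,Z_E)^2.$$
We will use the identity $y-x^2=\min_\lambda(\lambda^2-2\lambda x+y)$.

Given a satisfying assignment, the Chinese remainder theorem provides an integer $0\le\lambda<\prod_ip_i$ whose residue modulo each $p_i$ is the truth value of $z_i$. This integer lies in every $Z_E$. So $D_{s_0}(\lambda)=0$, which gives the first claim.

Conversely, an integer in all the sets $Z_E$ yields a satisfying assignment: make $z_i$ true exactly when its residue modulo $p_i$ is $1$. Suppose the formula is unsatisfiable, and let $\lambda$ be real. An integer nearest to $\lambda$ is missing from some $Z_E\subseteq\mathbb Z$, so $\mathrm{dist}(\lambda,Z_E)\ge\frac12$. Hence $D_{s_0}(\lambda)\ge1/(4m)$ for all $\lambda$, which gives the second claim. ∎

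**Theorem IV.6 (Three outcomes).** *The problem is NP-hard for acyclic MDPs with the outcomes $\{0,1,2\}$ if $f=f^+$, and with the outcomes $\{-2,-1,0\}$ if $f=f^-$.*

*Proof.* We place a tiny copy of the parabola $y=x^2$ along a level curve of $\Psi$.

**Step 1: Local expansion.** Fix rationals $g_1>g_2$ in the interior of $J$, and let $\vec g=(g_1,g_2)$. Define the positive constants
$$\beta_1=\frac{\Delta_1f'(g_1)}{\Delta_2f'(g_2)},\qquad K=\frac{\Delta_1f''(g_1)+\beta_1^2\Delta_2f''(g_2)}2,\qquad\beta_2=\frac{K}{\Delta_2f'(g_2)}.$$
Since $f'''$ is bounded on $J$, finite differences and (E1) give $n$ bits of these constants in time polynomial in $n$. For a rational $\tau>0$, compute rationals $\tilde\beta_i$ within $\tau^2$ of $\beta_i$. Define the linear map
$$A(x,y)=(\tau x,\ -\tau\tilde\beta_1x-\tau^2\tilde\beta_2y).$$

Let $B\ge1$ and $|x|,|y|\le B$, and let $\tau B$ be below a sufficiently small constant. Then $\vec g+A(x,y)$ is a decreasing vector in $J^2$. Replacing $\tilde\beta_i$ by $\beta_i$ moves it by $O(\tau^3B)$. After this replacement, expand $\Psi$ to second order around $\vec g$. The terms of order $\tau$ cancel by the choice of $\beta_1$. The terms of order $\tau^2$ sum to $K\tau^2(x^2-y)$ by the choice of $K$ and $\beta_2$. All remaining terms are $O(\tau^3B^3)$. So, for a constant $C_1$,
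$$\big|\Psi(\vec g+A(x,y))-\Psi(\vec g)+K\tau^2(y-x^2)\big|\le C_1\tau^3B^3.\tag{6}$$

**Step 2: From rewards to probabilities.** Take the reward MDP of Lem. IV.5, and let $H$ be its number of states. Let $B\ge1$ be an integer that is at least $H$ times the absolute value of every reward entry.

The new MDP has the states $(s,j)$ for $0\le j<H$, and one absorbing state per outcome. It starts in $(s_0,0)$. In $(s,j)$, an action $e$ of $s$ works as follows.

- With probability $1/(H-j)$, the process stops and draws an outcome from the distribution with tail vector $\vec g+A(Hx_e,Hy_e)$.
- Otherwise, it moves to $(s',j+1)$, where $s'$ is drawn according to $e$.

The stopping step is uniform on $\{0,\dots,H-1\}$. Histories that have not stopped correspond to histories of the reward MDP, so the strategies of the two MDPs correspond too. Conditioned on stopping at step $j$, the action at that step has the same distribution as in the reward MDP. By linearity of $A$, a strategy $\sigma$ therefore has the tail vector $\vec g+A(x^\sigma,y^\sigma)$. Also $|x^\sigma|,|y^\sigma|\le B$.

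**Step 3: The gap.** Fix a positive rational $K_0\le K$. Put
$$\tau=\frac{c_0}{mB^3},\qquad\Gamma=\frac{K_0\tau^2}{4m},\qquad v^*=\Psi(\vec g).$$
For a small enough rational constant $c_0>0$, Step 1 applies and $C_1\tau^3B^3\le\Gamma/8$. Now (6) and Lem. IV.5 give (4). All numbers in the construction have polynomially many bits. ∎

### C. Lower Bounds on the Runtime

Thm. IV.6 uses an exponentially small $\varepsilon$. The next reduction uses more outcomes and a much coarser precision.

An *$(m,d)$-code* for a set assigns to each element $y$ a rational vector $c(y)\in[0,1]^m$ with coordinate sum $m/2$, such that $\|c(y)-c(y')\|_2^2\ge dm$ whenever $y\ne y'$. Here $0<d\le1$ is rational.

**Lemma IV.7 (Encoding cliques).** *Take an instance of Multicoloured Clique with classes $W_1,\dots,W_\ell$, where $\ell\ge3$, and an $(m,d)$-code for its vertices. One can construct in polynomial time an equivalent instance of the approximation problem with*
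$$k=\ell m+1\qquad\text{and}\qquad R=O(\ell^6m^2/d).$$
*Every path of its MDP is absorbed after two steps.*

*Proof.* We may assume that any two classes are joined by an edge. We first describe the construction with exact real numbers, and round at the end.

**Step 1: Coordinates.** Put $T=\ell m$, $\eta=(b-a)/T$ and $\rho=L_1\eta/\ell$. For $1\le t\le T$, put $a_t=b-t\eta$. Split these $T$ coordinates into $\ell$ blocks of length $m$.

For $y\in W_i$, index the entries of $c(y)$ by block $i$. For $t$ in that block, define $x_t(y)\in[a_t,a_t+\eta/\ell]$ by
$$f(x_t(y))=f(a_t)+\rho\,c_t(y).\tag{7}$$
This point exists by (3).

Fix a positive rational $U_0\le\min(u(1),-u(-1))$. Choose $T+1$ outcomes of the required sign in $[-1,1]$, including $0$, so that every utility gap is $U_0/T$.

**Step 2: The MDP.** The initial state moves uniformly to one of $\binom\ell2$ states, one for each pair $\{i,j\}$ of classes. The actions there are the edges $yz$ with $y\in W_i$ and $z\in W_j$. Such an action draws an outcome according to the tail vector whose coordinate $t$ is
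$$\begin{cases}a_t+\frac\ell2(x_t(y)-a_t)&\text{if $t$ is in block $i$,}\\ a_t+\frac\ell2(x_t(z)-a_t)&\text{if $t$ is in block $j$,}\\ a_t&\text{otherwise.}\end{cases}$$
This coordinate lies in $[a_t,a_t+\eta/2]$. So the vector is decreasing and belongs to $J^T$.

The function $\Psi$ is convex on $J^T$. The tail vector of any strategy is a convex combination of tail vectors of deterministic strategies. Hence some deterministic strategy is optimal.

For a deterministic strategy, let $y_{ij}\in W_i$ be the endpoint in $W_i$ of the edge chosen at $\{i,j\}$. For $t$ in block $i$, its tail vector satisfies
$$q_t=\frac1{\ell-1}\sum_{j\ne i}x_t(y_{ij}).\tag{8}$$

**Step 3: The gap.** Since $f''\ge\kappa$, equation (8) gives
$$f(q_t)\le\frac1{\ell-1}\sum_{j\ne i}f(x_t(y_{ij}))-\frac{\kappa}{2(\ell-1)}\sum_{j\ne i}(x_t(y_{ij})-q_t)^2.\tag{9}$$
Multiply by $U_0/T$ and sum over all $t$. The left sides sum to $\Psi(\vec q)$. By (7), and because codewords have coordinate sum $m/2$, the first terms on the right sum to
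$$v^*=\frac{U_0}T\Big(\sum_tf(a_t)+\frac{\rho T}2\Big),$$
whatever the strategy.

If there is a multicoloured clique, choose its edges. Then $y_{ij}$ does not depend on $j$, equality holds in (9), and the strategy is worth $v^*$.

If there is none, every deterministic strategy has $y_{ij}\ne y_{ij'}$ for some $i,j,j'$. Call these vertices $y$ and $y'$. For $t$ in block $i$, the sum of squares in (9) is at least
$$\frac12(x_t(y)-x_t(y'))^2\ge\frac{\rho^2}{2L_2^2}(c_t(y)-c_t(y'))^2,$$
by (3) and (7). Summing over this block shows that the strategy is worth at most $v^*-\Gamma$, where
$$\Gamma=\frac{U_0}{T}\cdot\frac{\kappa\rho^2dm}{4\ell L_2^2}=\Theta\Big(\frac d{\ell^6m^2}\Big).$$

**Step 4: Rounding.** By bisection, replace each $x_t(y)$ by a rational in $[a_t,a_t+\eta/\ell]$ at distance at most $\Gamma/(16U_0L_2)$. Similarly, replace the non-zero outcomes by rationals in $[-1,1]$, preserving the strict order of all outcomes, so that $\sum_t|\Delta_t-U_0/T|\le\Gamma/16$.

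Step 2 remains valid, and the worth of each deterministic strategy changes by at most $\Gamma/8$. This proves (4). Finally, $u^*=O(1)$ and $\varepsilon=\Gamma/4$ give the bound on $R$. ∎

**Theorem IV.8 (Runtime lower bounds).** *The problem is NP-hard even when $R\le\mathrm{poly}$. It has no algorithm with runtime $2^{o(\sqrt R)}\cdot\mathrm{poly}$ unless FPT = W[1]. Under ETH, it has no algorithm with runtime $g(k)(R\cdot\mathsf{size})^{o(k)}$ for computable $g$.*

*Proof.* **A short code.** Number the vertices $1,\dots,n$ and put $c(y)=(y/n,\,1-y/n)$. This is a $(2,n^{-2})$-code. Lem. IV.7 gives $k=2\ell+1$ and $R=O(\ell^6n^2)$. The first and last claims follow from (F3).

**A long code.** We use the greedy Gilbert–Varshamov construction with length $m'=6\lceil\log n\rceil$. A Hamming ball of radius $m'/4$ contains at most $2^{5m'/6}$ words, because the binary entropy of $\frac14$ is below $\frac56$. So greedy selection finds, in time $n^{O(1)}$, a set of $n$ binary words with pairwise distance at least $m'/4$. Appending to each word its complement gives a $(2m',\frac14)$-code. Lem. IV.7 then yields an instance of size $n^{O(1)}$ with
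$$\sqrt R=O(\ell^3\log n).$$

Suppose an algorithm has runtime $2^{\sqrt R/\iota(\sqrt R)}\cdot\mathrm{poly}$ for a computable, increasing and unbounded $\iota$. If $\iota(\sqrt R)\ge\ell^3$, its runtime on this instance is $n^{O(1)}$, with an exponent independent of $\ell$. Otherwise, $R$ is bounded by a computable function of $\ell$. In both cases, Multicoloured Clique is solved in time $g(\ell)n^{O(1)}$ for a computable $g$. Hence FPT = W[1]. ∎

### D. The Resulting Classification

**Theorem IV.9 (MDP complexity).** *Fix effective functions $u,w^+,w^-$. The CPT-value approximation problem satisfies the following.*

1. *It is in NP and is solvable in time $\min\{2^{O(R)},\,O(R)^{k+O(1)}\}\cdot\mathrm{poly}$.*
2. *For tame functions, it is solvable in time $\min\{2^{O(\sqrt R)},\,O(R)^{k/2+O(1)}\}\cdot\mathrm{poly}$.*
3. *It is in PTIME if $w^+$ is concave and $w^-$ is convex, and also if $k=2$.*

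*If the functions are smooth, and $w^+$ is not concave or $w^-$ is not convex, then the following hold as well.*

4. *It is NP-complete, already for acyclic MDPs with three fixed outcomes.*
5. *It has no algorithm with runtime $2^{o(\sqrt R)}\cdot\mathrm{poly}$ unless FPT = W[1]. It has none with runtime $g(k)(R\cdot\mathsf{size})^{o(k)}$, for computable $g$, unless ETH fails.*

*Proof.* Items 1–3 follow from Lems. III.3 and IV.1–IV.3. Item 4 combines Lem. IV.2 with Thm. IV.6. Item 5 is Thm. IV.8. ∎

**Corollary IV.10.** *The problem is fixed-parameter tractable in $u^*/\varepsilon$ alone. Under the hypotheses of item 4, it is not fixed-parameter tractable in $k$ and $u^*$, unless P = NP.*

## V. Robustness of the Results

### A. Choices of the CPT-function

Tversky and Kahneman [2] use $u(x)=x^{0.88}$ for gains and $u(x)=-2.25|x|^{0.88}$ for losses. Their weighting function and that of Prelec [3] are
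$$w_{\rm TK}(x)=\frac{x^\gamma}{(x^\gamma+(1-x)^\gamma)^{1/\gamma}},\qquad w_{\rm P}(x)=\exp\big(-(\ln\tfrac1x)^{\gamma}\big).$$
The standard parameters of $w_{\rm TK}$ are $\gamma=0.61$ for gains and $\gamma=0.69$ for losses.

**Lemma V.1.** *Take the utility above. Let each of $w^\pm$ be either $w_{\rm TK}$ with rational $\gamma\in[\frac12,1)$, or $w_{\rm P}$ with rational $\gamma\in(0,1)$. Then the functions are effective, tame and smooth, and $w^+$ is not concave.*

The proof is in App. B. For these functions, items 2, 4 and 5 of Thm. IV.9 hold together. The optimal exponent is therefore $\Theta(\sqrt R)$, unless FPT = W[1].

### B. Other Objectives

*Mean payoff.* Brihaye et al. [1, Sec. V-B] reduce mean payoff to weighted reachability in polynomial time, preserving the CPT-value. The target rewards are the optimal mean payoffs of the maximal end components. So our upper bounds carry over, with $k$ and $u^*$ taken from the reduced instance. The lower bounds carry over too. Every path in our hard instances is absorbed, so its mean payoff is the reward of its absorbing state.

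*Finite-horizon total reward.* Consider a horizon $H$ and integer rewards of absolute value at most $W$. Storing the time and the accumulated reward in the state gives a weighted reachability instance of size polynomial in $|\mathcal M|$, $H$ and $W$. It has up to $2HW+1$ outcomes, so the bound of [1] is exponential in $HW$. For tame functions, Algorithm 1 takes time $2^{O(\sqrt R)}$ times a polynomial in $\mathsf{size}$, $H$ and $W$. Here $u^*$ refers to the utilities of total rewards.

## VI. Conclusion

For the standard CPT-functions, approximating the value of an MDP is NP-complete, and hardness begins at three outcomes. At any fixed ratio $u^*/\varepsilon$, however, the problem is solvable in polynomial time for arbitrarily many outcomes. The dependence $2^{O(\sqrt{u^*/\varepsilon})}$ on this ratio is optimal unless FPT = W[1].

Two questions remain open. We have not shown that the bound $2^{O(R)}$ is optimal for functions that are not tame. Our results also do not cover total reward over an infinite horizon, where the set of outcomes can be infinite.

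## Appendix A. Additional Details for Section IV

*Proof of Lem. IV.3.* Both $f^+$ and $f^-$ are concave. So $\Psi$ induces a concave function $\psi$ on the polytope $P$ of (F1). If $P$ is a point, we evaluate $\psi$ there.

Otherwise, linear programming gives the affine hull of $P$ and a relative interior point. After a rational change of coordinates, $P$ is full-dimensional and has known inner and outer balls of polynomial encoding length. Take an integer $M\ge2u^*$ of polynomial length, and put
$$K=\{(z,t): z\in P,\ -M-2\le t\le\psi(z)\}.$$
This set is compact and convex, and it contains $P\times[-M-2,-M]$. So we know concentric inner and outer balls of $K$, with radii $r_1$ and $r_2$ of polynomial length. For weak membership, test the linear constraints exactly and compare $t$ with an approximation of $\psi(z)$ obtained from (E1).

Apply (F2) to the objective $t$, with $\eta<r_1$, and let $\hat t$ be the value found. The maximum of $t$ on $K$ is $V$, so $\hat t\le V+\eta$.

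Now move a maximizer towards the centre of the balls by the fraction $\eta/r_1$ of the distance. By convexity, the $\eta$-ball around the new point lies in $K$. Hence $\hat t\ge V-\eta r_2/r_1-\eta$. An $\eta$ of polynomial length makes both errors smaller than $\varepsilon$. ∎

## Appendix B. Additional Details for Section V

*Proof of Lem. V.1.* Property (E1) follows from the polynomial-time evaluation of roots, exponentials and logarithms. The utility is strictly increasing and is Hölder continuous on $[-1,1]$. Both weighting functions are analytic on $(0,1)$. Put $\mu=\min(x,1-x)$.

**Tversky–Kahneman.** With $t=x/(1-x)$, the derivative of $\ln w$ has the sign of $\gamma+t-(1-\gamma)t^\gamma$. Since $t^\gamma\le1+t$, this is at least $2\gamma-1+\gamma t>0$. So $w$ is increasing.

We have $w(x)=F(x^\gamma,(1-x)^\gamma)$ with $F(y,z)=y(y+z)^{-1/\gamma}$, and $1\le y+z\le2$ along this curve. So $F$ has bounded first and second derivatives there. It follows that $w$ is Hölder continuous, which gives (E2). The chain rule gives $|w''|=O(\mu^{\gamma-2})$, which implies tameness.

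**Prelec.** The function is clearly increasing. With $L=\ln(1/x)$,
$$w'=\frac{\gamma L^{\gamma-1}w}{x},\qquad w''=\frac w{x^2}\big(\gamma^2L^{2\gamma-2}+\gamma(1-\gamma)L^{\gamma-2}-\gamma L^{\gamma-1}\big).$$
Near $0$, we have $|w''|=O(e^{-L^\gamma}/x^2)=O(x^{-2}L^{-4})$. Near $1$, we have $|w''|=O(\mu^{\gamma-2})$. This proves tameness.

Property (E2) follows from $w(2^{-n})=e^{-(n\ln2)^\gamma}$, from $1-w(1-2^{-n})=O(2^{-\gamma n})$, and from the bound $|w'|=O(2^n)$ between these two points.

**Non-concavity.** For both functions, $1-w(1-z)=\Theta(z^\gamma)$ as $z\to0$. So $w(x)<x$ for $x<1$ close to $1$. This is impossible for a concave function with $w(0)=0$ and $w(1)=1$. ∎
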